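\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\Settle}{\textsc{Settle}}

\title{Fixed-Parameter Approximability of\\ Constrained Reinforcement Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
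\maketitle

\begin{abstract}
We study how the time needed to approximate a constrained Markov decision process $M$ depends on the number $m$ of constraints. For non-negative costs and any mixture of expectation, chance, and almost-sure constraints, we compute a policy of at least optimal value that exceeds each budget, and each permitted failure probability, by a factor of at most $1+\eps$. The running time is $(1/\eps)^{O(m)}|M|^{O(1)}$, with no assumption on the size of the costs. The previous bound raised the horizon, the number of states, and the cost range to a power $\Omega(m)$. Polynomial time thus extends from constantly many to logarithmically many constraints. Under the Satisfiability Hypothesis, it extends to no higher power of the logarithm. The algorithm is randomized in general, and deterministic when the constraints are all of expectation type or all almost-sure. For general shortly recursive criteria, we remove the number of states from the exponential factor and show that the horizon cannot be removed unless $\mathrm{FPT}=\mathrm{W[1]}$.
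\end{abstract}

\section{Introduction}

An agent acting under constraints usually has several of them. It may have to limit its average energy use, meet a deadline with high probability, and never exhaust any of a list of supplies. McMahan~\cite{M25} showed that planning under such mixtures can be approximated in polynomial time if the number of constraints is fixed. Each further constraint, however, multiplies his running time by a polynomial in the size of the environment.

Formally, the input is a tabular constrained Markov decision process (CMDP) with horizon $H$, $S$ states, $A$ actions, and $m$ constraints. We seek a policy whose value is at least that of the best feasible policy and which violates the constraints only slightly. This paper answers the following question.
\begin{quote}
Can the price of one more constraint be made independent of the environment?
\end{quote}

\paragraph{Hardness.}
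Some violation must be allowed, since exact feasibility is NP-hard with two constraints~\cite{MZ24}. The relaxed problem is again NP-hard when $m$ is polynomially large~\cite{M25}. There is also an obstacle for the standard method, which stores rounded costs in the state. Deterministic approximate counting of $m$ symbols in a stream of length $H$ needs $\Omega(m\log(H/m))$ bits~\cite{Wang}, which suggests that $H^{\Omega(m)}$ augmented states are needed.

\paragraph{Past Work.}
McMahan and Zhu~\cite{MZ24} treated almost-sure and anytime constraints by rounding cumulative costs. McMahan~\cite{M24} gave an FPTAS for deterministic policies under one constraint. The best general result we know is the main theorem of~\cite{M25}. For \emph{shortly recursive} (SR) criteria, it achieves optimal value and additive violation $\eps$ in time
\begin{equation}\label{eq:old}
O\big(H^{6m+1}S^{4m+2}A\,(\Delta/\eps)^{3m}\big),
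\end{equation}
where $\Delta$ is the range of the one-step costs. Chance constraints enter by first enlarging the state space, so $m$ of them give an exponent quadratic in $m$. The relative version of~\eqref{eq:old} needs costs polynomially bounded in terms of the budget. Under an expectation constraint this is a real restriction, because an arbitrarily expensive action is affordable in a rare enough state.

\paragraph{Our Contributions.}
We prove the following bounds. None of them loses any value.
\begin{enumerate}
\item For expectation, chance, and almost-sure constraints with non-negative costs, relative violation $\eps$ takes time $(1/\eps)^{O(m)}|M|^{O(1)}$ (Theorem~\ref{thm:main}). Failure probabilities are also approximated multiplicatively.
\item For these constraints with signed costs, additive violation $\eps$ takes time $(\Gamma/\eps)^{O(m)}|M|^{O(1)}$, where $\Gamma\le\max(1,H\Delta)$ bounds the range of the total cost (Corollary~\ref{cor:add}).
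\item For SR criteria with costs bounded by $\cmax\ge1$, additive violation $\eps$ takes deterministic time $(H\cmax/\eps)^{O(m)}|M|^{O(1)}$ (Theorem~\ref{thm:sr}).
\end{enumerate}
Proposition~\ref{prop:hard} shows, under complexity assumptions, that the first bound is nearly optimal and does not extend to all SR criteria.

\paragraph{Our Techniques.}
We let the agent declare coarse costs, and add an auditor who checks them. For each block of $128$ cost coordinates, the auditor measures only two or three linear functionals. If it always measures in the direction of the accumulated discrepancy, the discrepancy stays small in every coordinate. This is Blackwell's approachability argument~\cite{Blackwell}. The measurements are themselves cumulative costs, fewer in number but needed to higher accuracy, so we can recurse. The number of stored bits decreases geometrically along the recursion and totals $O(m\log(1/\eps)+\log|M|)$. We solve the resulting game against a worst-case auditor. The final policy then simulates one particular auditor, whose large memory never enters the dynamic program.

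\subsection{Related Work}

\paragraph{Constrained RL.}
Linear programming solves the case of stochastic policies under expectation constraints exactly~\cite{Altman}. Gan and Mandal~\cite{GM} approximate a different model, in which one expected cost is constrained after every history. Like them, we represent policies by programs. Letting the agent distribute a budget among successor states is an idea from~\cite{M24,M25}.

\paragraph{Multi-Budget Optimization.}
For vector knapsack with relaxed capacities and approximate profit, Bringmann, Kulik, and W\k{e}grzycki~\cite{BKW} obtain time $n(\log n/\eps)^{O(m)}$. Brinkop et al.~\cite{Brinkop} give additive schemes for integer programs with $m$ rows in time $2^{(m/\eps)^{O(m)}}$ times a polynomial. Ashvinkumar~\cite{Ash} gives a near-linear-time approximation for restricted shortest paths. These problems have no stochastic transitions. Our geometric rounding is standard in this area~\cite{PY}. Taking advice from two parties, one of whom is honest, comes from refereed games~\cite{FK}.

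\section{Constraints}\label{sec:con}

\paragraph{Cost-Accumulating MDPs.}
We use the finite-horizon tabular model of~\cite{M25}, with initial state $s_0$, transitions $P_h(s'\mid s,a)$, rewards $r_h(s,a)$, and deterministic cost vectors $c_h(s,a)\in\Q^m$. All data are rational. We write $|M|$ for the bit length of the instance, including the budgets and the tables for every step. Policies may depend on the whole history. The policy class is either all deterministic policies or all stochastic policies. We write $V^\pi$ for the expected total reward, and $V^*$ for its maximum over feasible policies in the class. An algorithm outputs a policy as a program that computes the next action within the algorithm's own time bound.

\paragraph{Constraint Formulations.}
Let $Z_{t,i}$ be the cost accumulated in coordinate $i$ during the first $t$ steps. A \emph{classical} constraint on coordinate $i$ is one of the following:
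\begin{itemize}
\item an expectation constraint, $\E^\pi[Z_{H,i}]\le B_i$;
\item a chance constraint, $\Pp^\pi[Z_{H,i}>B_i]\le\delta_i$, called almost-sure when $\delta_i=0$;
\item an anytime almost-sure constraint, $\Pp^\pi[\max_t Z_{t,i}>B_i]=0$.
\end{itemize}
Expectation and chance constraints can also be imposed at every time $t$. With non-negative costs this changes nothing. With signed costs it counts as $H$ constraints; see Proposition~\ref{prop:hard}(3).

\paragraph{SR Criteria.}
We take SR criteria to act coordinatewise. Each coordinate may have its own functions.

\begin{definition}[SR, after~\cite{M25}]\label{def:sr}
Let $\mathbb{D}$ be $\R$ or $[0,\infty)$, and let the costs lie in $\mathbb{D}$. An SR criterion evaluates a deterministic policy by $C^\pi_{H+1}=0$ and
\[
C^\pi_h(\tau)=c_h(s,a)+F_{h,s,a}\big((C^\pi_{h+1}(\tau,a,s'))_{s'}\big),
\]
where the history $\tau$ ends in $s$ and $a=\pi_h(\tau)$. Here $F_{h,s,a}(x)$ combines the terms $g(P_h(s'\mid s,a))\,x_{s'}$ using a binary operation $f$ on $\mathbb{D}$. The operation is associative, non-decreasing, $1$-Lipschitz in each argument, and has identity $0$. The function $g$ takes values in $[0,1]$ and has $g(0)=0$. Each $F_{h,s,a}$ is $1$-Lipschitz for $\norm{\cdot}_\infty$. On $\R$ we also allow $F_{h,s,a}$ to be the maximum of the terms, or of the terms and $0$. The constraint is $C_1^\pi(s_0)\le B$. Evaluating $f$ and $g$, and arithmetic on their values, take unit time.
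\end{definition}

\begin{definition}[Bicriteria]
A policy in the given class is an \emph{$\eps$-relative solution} if $V^\pi\ge V^*$ and it meets the constraints with $(1+\eps)B_i$ and $(1+\eps)\delta_i$ in place of $B_i$ and $\delta_i$. An \emph{$\eps$-additive solution} uses $B_i+\eps$ and $(1+\eps)\delta_i$ instead. To \emph{compute} a solution is to output one or to report correctly that the instance is infeasible. Throughout, $0<\eps\le1/2$.
\end{definition}

\paragraph{Normal Form.}
A \emph{process graph} is a rooted acyclic graph with $n$ vertices. Each action at a non-terminal vertex leads to one or two successors, with positive probabilities. A vertex $v$ has a reward and a cost $c(v)\in\Q_{\ge0}^m$, and each path has at most $H$ vertices of non-zero cost. Constraint $i$ has a limit $b_i\ge0$ and one of two types.
\begin{itemize}
\item[(E)] The expected total of $c_i$ is at most $b_i$.
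\item[(P)] There are thresholds $t_i(v)\le1$. A path \emph{$x$-violates} $i$ if its cumulative $c_i$-cost through some vertex $v$ exceeds $t_i(v)+x$. The probability of $0$-violation is at most $b_i$.
\end{itemize}
An \emph{$\eps$-solution} has value at least $V^*$, expected cost at most $(1+\eps)b_i$ in case (E), and $\eps$-violation probability at most $(1+\eps)b_i$ in case (P). For the original CMDP, let $\Gamma\ge1$ be the least number such that, in each coordinate, the total costs of any two realizable trajectories differ by at most $\Gamma$.

\begin{proposition}[Modeling]\label{prop:model}
For classical constraints with non-negative costs and budgets, computing an $\eps$-relative solution reduces in polynomial time to computing an $\eps$-solution of a process graph. For arbitrary signs, computing an $\eps$-additive solution reduces to computing an $(\eps/\Gamma)$-solution. Expectation constraints become type (E), and the others become type (P).
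\end{proposition}

\paragraph{Notation.}
Vector inequalities, positive parts $x^+$, and rounding are coordinatewise, and a scalar added to a vector is added to every coordinate. We write $\up{x}{\gamma}$ for $x$ rounded up to a multiple of $\gamma$. For a power of two $\gamma\le1$, a \emph{$\gamma$-float} is $0$ or a number $j2^e$ with $j,e\in\Z$ and $1/\gamma\le j<2/\gamma$. Rounding a positive number to an adjacent $\gamma$-float changes it by a factor of at most $1+\gamma$, and $[2^{-N},1]$ contains $O(N/\gamma)$ of them. An \emph{accuracy} is a power of two that is at most $2^{-30}$. We fix $w=128$ and split $d$ coordinates into $\lceil d/w\rceil$ \emph{blocks} of size at most $w$.

\section{Reduction}\label{sec:red}

This section turns a process graph into a game in which only one kind of constraint remains, a bound on a sum over the nodes of a tree. We work with deterministic policies. Appendix~\ref{app:ext} reduces stochastic policies to this case.

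\paragraph{Advised Counters.}
We first need to track costs along a path. An \emph{advised counter} is a finite deterministic machine. At each step it receives an input in $\Q^d_{\ge0}$ and two hints from a finite set. Each state has a \emph{reading} in $[0,2]^d$. An \emph{advice rule} recommends a hint as a function of the earlier inputs and hints. A stream of inputs is \emph{admissible} if it has at most $H$ non-zero terms and its sum is at most $1$ in every coordinate.

\begin{lemma}[Counting]\label{lem:count}
For every $d$ and accuracy $\eta$, there is an advised counter with $\eta^{-O(d)}H^3$ states and $\eta^{-O(d)}$ hints with the following property. If the stream is admissible and at least one of the two hint sequences always follows the advice rule, then the reading is always within $\eta$ of the sum of the inputs, in every coordinate. Transitions and advice take time $\eta^{-O(d)}$ times a polynomial in $H$ and the bit length of the stream.
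\end{lemma}

\paragraph{Games.}
A \emph{game} over a process graph has finitely many positions, each lying over a vertex, and starts over the root. At a position, the auditor moves first and the agent replies with a legal move. The position and the two moves form a \emph{round}. Unless the vertex is terminal, the round determines an action and a position over each successor. Strategies may depend on everything earlier on the current branch.

Two strategies generate a \emph{play}. This is the tree of positive-probability paths of the induced deterministic policy, with each node labelled by its round. Its value is that of the policy, or $-\infty$ if the agent is \emph{stuck} without a legal move at some node. Backward induction finds the max-min value and a positional agent strategy that guarantees it against every auditor. A \emph{refinement} adds components to positions and moves, so that each of its plays projects to a play of the old game with the same policy.

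\begin{definition}[Ledger]
A \emph{ledger} of dimension $d$ gives each round a \emph{charge} $\kappa\in\Q^d_{\ge0}$. It declares some positions \emph{opening}, including the initial one, and gives each round at an opening position an \emph{allowance} in $[0,1]^d$. In a play, the \emph{region} of an opening node $u$ consists of $u$ and the descendants reached without meeting another opening node. Its \emph{excess} is the largest coordinate of its total charge minus the allowance at $u$.
\end{definition}

If the instance is feasible, we fix an optimal feasible policy $\pi^*$ and let $T^*$ be its tree.

\begin{definition}[Affordability]
A ledger is \emph{affordable} if the agent has a strategy that follows $\pi^*$, is never stuck, and has a \emph{forecast} at each opening node $u$. The forecast depends only on the rounds up to and including the one at $u$. It consists of a subtree $R\subseteq T^*$ rooted at $u$, and vectors $\bar\kappa(u')\ge0$ for $u'\in R$ whose sum is at most the allowance. However the auditor continues, the region of $u$ must be $R$ and the charge at each $u'\in R$ must be at most $\bar\kappa(u')$.
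\end{definition}

\begin{definition}[Reduced Game]\label{def:red}
Let $\eta_0$ and $\gamma$ be the largest powers of two with $\eta_0\le2^{-30}\eps$ and $\gamma\le\eps/(8n)$. A position consists of a vertex $v$, a state of the $m$-dimensional counter of accuracy $\eta_0$, a set of flagged constraints, and a $\gamma$-float $\hat p$. Initially nothing is flagged and $\hat p=1$. A round proceeds as follows.
\begin{enumerate}
\item Each player gives a hint, and the agent chooses an action unless $v$ is terminal.
\item The counter receives $\min(c_i(v),2)/4$ for each unflagged (P) constraint $i$, and $0$ in the other coordinates. Such an $i$ becomes flagged if four times its new reading exceeds $t_i(v)+\eps/2$.
\item Put $k_i=c_i(v)$ for type (E). For type (P), put $k_i=1$ if $v$ is terminal and $i$ is flagged, and $k_i=0$ otherwise. If $b_i>0$, the charge is $\kappa_i=\hat p\,k_i/b_i$. If $b_i=0$, then $\kappa_i=0$, and the round is legal only if $k_i=0$.
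\item A successor of probability $p$ inherits the counter state and the flags. Its float is $\hat p\,p$ rounded down.
\end{enumerate}
Only the initial position is opening. Its allowance is $1$ in every coordinate.
\end{definition}

\begin{lemma}[Reduction]\label{lem:red}
The reduced game has size $(1/\eps)^{O(m)}|M|^{O(1)}$. If the instance is feasible, its ledger is affordable. If the auditor follows the advice rule, and the play has finite value at least $V^*$ and excess at most $\eps/2$, then the induced policy is an $\eps$-solution.
\end{lemma}

\section{Compression}\label{sec:comp}

It remains to enforce the ledger. In dimension at most two we can pass a rounded budget, which we call a \emph{purse}, down the tree.

\begin{lemma}[Small Ledgers]\label{lem:small}
Consider a ledger of dimension at most $2$ whose positive charges are at least $2^{-N}$. Let $0<\eta\le1$, and let $\gamma$ be the largest power of two with $\gamma\le\eta/(2n)$. Refine the game by a purse $z$. At an opening node, $z$ is the allowance. For each non-opening successor $u'$ of a node $u$, the agent chooses a vector $z(u')$ of $\gamma$-floats in $\{0\}\cup[2^{-N},1]$. Every round must satisfy
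\begin{equation}\label{eq:purse}
\kappa(u)+\textstyle\sum_{u'}z(u')\le(1+\gamma)z(u).
\end{equation}
This multiplies the size by $(nN/\eta)^{O(1)}$. Any strategy witnessing affordability extends to one that is never stuck. In every play where the agent is not stuck, each region has excess at most $\eta$.
\end{lemma}

\paragraph{Audits.}
In higher dimension, the agent cuts each region into pieces and pays for each piece from a coarse purse. The auditor checks each declared amount through a few linear functionals. These checks form a new ledger of smaller dimension, whose regions are the pieces.

\begin{definition}[Compressed Game]\label{def:comp}
Let $G$ have a ledger of dimension $d$, and let $\eta$ be an accuracy. Put
\[
\theta=\eta^3,\qquad\gamma=\eta^5,\qquad\eta'=\eta^8,\qquad d'=2\lceil d/w\rceil+\lfloor d/(2w)\rfloor .
\]
The refinement $G'$ adds to each position a purse $z\in(\gamma\Z\cap[0,2])^d$, a matrix $L$, and a bit that says whether the position is opening in $G'$. The bit must be set if the position is opening in $G$. The auditor adds to its move a \emph{test} $\xi\in(\theta\Z\cap[0,1])^d$. A round of $G$ with charge $\kappa$ is extended as follows.
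\begin{enumerate}
\item If it is opening in $G$, with allowance $b$, the purse is reset to $\up{b}{\gamma}+\eta/4$.
\item If it is opening in $G'$, the agent declares $y\in(\gamma\Z\cap[0,1])^d$ and pays $\up{\kappa}{\gamma}+y+\gamma$ from the purse. Coordinate $i$ is \emph{large} if $y_i>\theta$, and at most $d/(2w)$ coordinates may be large. The matrix $L$ is replaced. The new one has a row $x\mapsto x_i$ for each large $i$, the two rows
\[
x\mapsto\frac1w\sum_{i\in I\text{ not large}}x_i,\qquad
x\mapsto\frac1w\sum_{i\in I\text{ not large}}\xi_ix_i
\]
for each block $I$, and zero rows up to a total of $d'$. The new allowance is $Ly$ and the new charge is $0$.
\item If it is not opening in $G'$, nothing is paid and the new charge is $L\kappa$.
\item The remaining purse must be non-negative. The agent chooses the successors' bits and gives them purses whose sum is at most the remainder. The successors inherit $L$.
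\end{enumerate}
\end{definition}

\begin{lemma}[Value]\label{lem:value}
The game $G'$ is $\eta^{-O(d)}$ times as large as $G$. If the ledger of $G$ is affordable, then so is that of $G'$.
\end{lemma}

Now take a play of $G'$ in which the agent is not stuck. A region of $G$ splits into regions $P_1,\dots,P_K$ of $G'$, its \emph{pieces}, which we list in any order. Each piece pays at least $\gamma$, so $K\le2/\gamma$. Let $\xi_k$ and $y_k$ be the test and the declaration at the root of $P_k$. Let $x_k$ be the total $G$-charge of the other nodes of $P_k$. The \emph{discrepancy} $e_k$ is $x_k-y_k$ with the large coordinates of $y_k$ set to zero. Put $E_k=e_1+\dots+e_k$.

\begin{lemma}[Cost]\label{lem:cost}
If every piece has excess at most $\eta'$, and $\norm{\xi_k-\min(1,E_{k-1}^+)}_\infty\le\theta$ for all $k$, then the region of $G$ has excess at most $\eta$.
\end{lemma}

\section{Bicriteria}\label{sec:bi}

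We compress until Lemma~\ref{lem:small} applies, solve the last game, and then construct an auditor whose tests satisfy Lemma~\ref{lem:cost}.

\paragraph{Algorithm 1 (Bicriteria).}
\begin{enumerate}
\item Build the reduced game. Refine it by Lemma~\ref{lem:small} with $\eta=1$, applied to the scalar charges $\norm{\kappa}_1/m$ with allowance $1$. This purse serves only for sampling. Call the result $G_0$, keep its $m$-dimensional ledger, and put $d_0=m$.
\item While $d_j>2$, compress $G_j$ with accuracy $\eta_j$. This gives $G_{j+1}$ with $d_{j+1}=d_j'$ and $\eta_{j+1}=\eta_j^8$. The tests added here are the \emph{level-$j$} tests. Let $J$ be the last index.
\item Refine $G_J$ by Lemma~\ref{lem:small} with $\eta=\eta_J$, and solve this game. If its value is $-\infty$, report infeasibility. Otherwise fix an optimal positional agent strategy.
\item Let the auditor take its hints from the advice rule and its tests from a table indexed by nodes and levels. Missing entries are $0$. Starting from the empty table, call $\Settle(0,\text{root})$.
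\item Output the policy that simulates these two strategies along the observed history.
\end{enumerate}

\paragraph{Algorithm 2 ($\Settle(j,u)$).}
Here $u$ is opening in $G_j$. If $j=J$, return. Otherwise set $\hat E=0$, put $u$ in a queue, and repeat the following until the queue is empty.
\begin{enumerate}
\item Remove a node $u'$. If $u'\ne u$, set its level-$j$ test to $\min(1,\hat E^+)$, rounded to the nearest multiple of $\eta_j^3$.
\item Call $\Settle(j+1,u')$. Let $P$ be the resulting $G_{j+1}$-region of $u'$.
\item Estimate the discrepancy of $P$ to within $\eta_j^8/4$ in each coordinate, and add it to $\hat E$.
\item Enqueue the children of nodes of $P$ that are opening in $G_{j+1}$ but not in $G_j$.
\end{enumerate}

\begin{theorem}[Bicriteria]\label{thm:main}
For $m$ classical constraints with non-negative costs and budgets, and for either policy class, an $\eps$-relative solution can be computed in time
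\[
(1/\eps)^{O(m)}\,|M|^{O(1)}.
\]
The algorithm is deterministic if all constraints are expectation constraints or all are almost-sure. In general it is randomized and fails with probability at most $2^{-|M|}$. Its infeasibility reports, value guarantee, and almost-sure guarantees are always correct. There is also a deterministic algorithm for all cases with running time $(H/\eps)^{O(m)}|M|^{O(1)}$.
\end{theorem}

\begin{corollary}[Additive]\label{cor:add}
For classical constraints with costs of arbitrary sign, Theorem~\ref{thm:main} holds for $\eps$-additive solutions, with $\eps/\Gamma$ in place of $\eps$ in the running times.
\end{corollary}

\subsection{SR Criteria}

For a general SR criterion we keep the budget-augmented recursion of~\cite{M25} and speed up its Bellman update. The axioms make this update a knapsack problem, to which Theorem~\ref{thm:main} applies. The slack $\eta$ below does not depend on $S$.

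\begin{lemma}[Linearization]\label{lem:lin}
Let $f$ be an operation as in Definition~\ref{def:sr}. If $\mathbb{D}=\R$, then $f$ is addition. If $\mathbb{D}=[0,\infty)$, let $R\ge1\ge\ell>0$ and $0\le z\le4R$, and put $\eta=\ell/(20R)$ and $Q=\lceil S/\eta\rceil$. There are weights $\omega(u)\in\{0,\dots,2Q\}$, computable in time polynomial in $Q$, such that for all $u_1,\dots,u_S\ge0$,
\begin{align*}
f(u_1,\dots,u_S)\le z&\implies\textstyle\sum_s\omega(u_s)\le Q,\\
\textstyle\sum_s\omega(u_s)\le(1+\eta)Q&\implies f(u_1,\dots,u_S)\le z+\ell.
\end{align*}
\end{lemma}

\begin{theorem}[SR Bicriteria]\label{thm:sr}
Consider deterministic policies under $m$ SR constraints, with costs of absolute value at most $\cmax$, where $\cmax\ge1$. An $\eps$-additive solution can be computed deterministically in time $(H\cmax/\eps)^{O(m)}|M|^{O(1)}$.
\end{theorem}

\subsection{Optimality}

We avoid the Exponential Time Hypothesis, whose refutation was recently announced (see~\cite{MIT}). We use the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}: for no $\alpha>0$ can CNF-SAT on inputs of bit length $k$ be decided deterministically in time $O(2^{k^{1-\alpha}})$.

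\begin{proposition}[Hardness]\label{prop:hard}
The following hold for deterministic algorithms.
\begin{enumerate}
\item Suppose $\eps$-relative solutions under almost-sure constraints can be computed in time $T(m\log_2(1/\eps))\,|M|^{O(1)}$, with $T$ non-decreasing. Then quantified Boolean formulas with $N$ variables, over an arbitrary $\{\wedge,\vee,\neg\}$-formula, can be decided in time $T(4N)$ times a polynomial in their size. Under SH, for every $\alpha>0$, the bound $T(x)=2^{x^{1-\alpha}}$ is impossible, and so is polynomial time for $\eps=1/2$ and $m\le\log^{1+\alpha}|M|$.
\item Unless $\mathrm{FPT}=\mathrm{W[1]}$, time $T(m)|M|^{O(1)}$ with $T$ computable suffices neither for $\frac12$-additive solutions under classical constraints, nor for $\frac12$-relative solutions under SR constraints. This holds even for costs in $\{0,1\}$.
\item Unless $\mathrm{P}=\mathrm{NP}$, time polynomial in $|M|$ and $1/\eps$ does not suffice for $\eps$-additive solutions over deterministic policies under the constraint $\max_t\E^\pi[Z_{t,1}]\le B$, with costs in $[-1,1]$.
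\end{enumerate}
\end{proposition}

\section{Conclusion}

For the classical constraint types, each additional constraint costs a factor $\mathrm{poly}(1/\eps)$, whatever the environment. Three gaps remain. First, our constants are large, so the exponent $3m$ in~\eqref{eq:old} is still preferable when $1/\eps$ is very large compared with $H$, $S$, and $\Delta$. Second, we do not know how to remove the sampling for chance constraints or mixed constraint types without paying $H^{O(m)}$. Third, SH does not exclude time $(1/\eps)^{o(m)}|M|^{O(1)}$, although such an algorithm would decide quantified formulas of any polynomial size in time $2^{o(N)}$.

\appendix

\section{Proofs for Section~\ref{sec:con}}

\subsection{Proof of Proposition~\ref{prop:model}}

\begin{proof}
Create a vertex $(h,s)$ for each $h\le H+1$ and each state $s$. Action $a$ leads to a chain of binary coin flips, which ends at an \emph{arrival vertex} $(h,s,a,s')$ with probability $P_h(s'\mid s,a)$. Outcomes of probability zero are omitted. The arrival vertex carries the reward and cost of the step and leads to $(h+1,s')$. Policies in this graph correspond to policies in $M$.

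\paragraph{Non-negative Costs.}
An expectation constraint has type (E) with $b_i=B_i$. Any other constraint gets type (P) with $b_i=\delta_i$, which is $0$ in the almost-sure cases. If its budget is positive, divide its costs by $B_i$ and set $t_i\equiv1$. If its budget is zero, replace each positive cost by $1$ and set $t_i\equiv0$.

\paragraph{Signed Costs.}
Fix a coordinate. Let $\phi_h(s)$ be the least total cost of a realizable continuation from $(h,s)$, with $\phi_{H+1}=0$. Give $(h,s,a,s')$ the cost
\[
\big(c_h(s,a)+\phi_{h+1}(s')-\phi_h(s)\big)/\Gamma\ge0 .
\]
The new cumulative cost at this vertex is $(Z_h+\phi_{h+1}(s')-\phi_1(s_0))/\Gamma$, which lies in $[0,1]$. An expectation constraint gets the limit $\min\{1,(B-\phi_1(s_0))/\Gamma\}$, and is infeasible if this is negative. Any other constraint gets the limit $\delta_i$. Its threshold is $\min\{1,(B+\phi_{h+1}(s')-\phi_1(s_0))/\Gamma\}$ at the arrival vertices of the steps where it is imposed, and $1$ elsewhere. Capping at $1$ affects only conditions that always hold. Feasibility is therefore unchanged, and an error $\eps/\Gamma$ in the new costs is an error of at most $\eps$ in the old ones.
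\end{proof}

\section{Proofs for Section~\ref{sec:red}}

\subsection{Proof of Lemma~\ref{lem:count}}

\begin{proof}
We use induction on $d$.

\paragraph{Base Case.}
For $d\le3$, ignore the hints and add up the inputs, each rounded down to a multiple of $\eta/H$. This \emph{plain counter} has $(H/\eta+1)^d$ states and error at most $\eta$. Here and below, a machine keeps its old state if a prescribed step is impossible or would leave its state set.

\paragraph{Construction.}
Let $d>3$, $\theta=\eta^3$, and $\gamma=\theta^2$. Use an inner counter of dimension $3\lceil d/w\rceil$ and accuracy $\eta^7$, with three coordinates $k=0,1,2$ for each block. Let $\mu^k$ be $w$ times the inner reading in coordinate $k$, rounded down to $\gamma\Z$. For each block $I$, store
\begin{itemize}
\item a reading $\rho\in(\gamma\Z\cap[0,2])^I$, initially $0$;
\item vectors $\xi^1,\xi^2\in(\theta\Z\cap[0,1])^I$;
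\item reference values $\bar\mu^0,\bar\mu^1,\bar\mu^2\in\gamma\Z\cap[0,2w]$, initially $0$;
\item a bit that says a new \emph{phase} is starting, initially set.
\end{itemize}
Let $\xi^0$ be the all-ones vector. A hint consists of one vector per block and one inner hint. On input $c$, each block does the following.
\begin{enumerate}
\item If a phase is starting, it loads $\xi^1$ and $\xi^2$ from the two hints and clears the bit.
\item If $\norm{c_I}_1>\theta$, it adds $c_I$, rounded down to $\gamma\Z$, to $\rho$, and feeds zeros to the inner counter. Otherwise the input is \emph{small}, and it feeds $\ip{\xi^k}{c_I}/w$ for $k=0,1,2$.
\item After the inner step, if $\mu^0-\bar\mu^0\ge\theta$, it closes the phase. To do so it finds the lexicographically first $y\in(\gamma\Z\cap[0,1])^I$ with $|\ip{\xi^k}{y}-(\mu^k-\bar\mu^k)|\le2w\gamma$ for $k=0,1,2$. It adds $y$ to $\rho$, sets $\bar\mu=\mu$, and sets the bit.
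\end{enumerate}
For a phase, let $x$ be the sum of its small inputs. Let $E$ be the sum of $x-y$ over the closed phases of the block. The advised vector is $(1+E)/2$, clipped to $[0,1]$ and rounded down to $\theta\Z$. The advised inner hint comes from the inner rule.

\paragraph{Accuracy.}
The inner stream is admissible, since $\ip{\xi^k}{c_I}\le\norm{c_I}_1$ and these norms sum to at most $w$. By induction each $\mu^k$ has error at most $w\eta^7+\gamma\le2\gamma$. Hence $|\mu^k-\bar\mu^k-\ip{\xi^k}{x}|\le4\gamma$ throughout a phase. A phase that stays open therefore has $\norm{x}_1\le2\theta$, and one that closes has $\theta/2\le\norm{x}_1\le3\theta$. In particular, at most $2w/\theta$ phases close in a block.

Rounding $x$ down gives a valid $y$, so one exists. For the chosen $y$, the vector $e=x-y$ has $|\ip{\xi^k}{e}|\le3w\gamma$ for all $k$. The case $k=0$ gives $\norm{y}_1\le4\theta$, so $\norm{e}_1\le7\theta$. One of $\xi^1,\xi^2$ is the advised vector $\xi$. If $\norm{E}_\infty\le1$, then $\norm{2\xi-\xi^0-E}_\infty\le2\theta$, so
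\[
\ip{E}{e}\le9w\gamma+14\theta^2,\qquad
\norm{E+e}_2^2\le\norm{E}_2^2+(18w+77)\theta^2\le\norm{E}_2^2+19w\theta^2 .
\]
By induction over the phases, $\norm{E}_2^2\le38w^2\theta\le\eta^2/4$ at all times. At most $w/\theta$ inputs are not small, and each causes error at most $\gamma$. The open phase causes error at most $2\theta$. The total error is at most $\eta/2+(w+2)\theta\le\eta$. In particular, $\rho$ stays in its range.

\paragraph{Size.}
One level multiplies the numbers of states and hints by $2^{O(a)}$, where $a=d\log(1/\eta)$. If $d>w$, the next level has $a'\le(6\cdot7/w)a\le a/2$. If $d\le w$, the next level is the base case and has $a'\le7a$. So the values of $a$ sum to $O(d\log(1/\eta))$, and the base case contributes a further factor $H^3$. Exhaustive search for $y$ and replaying the stream give the time bounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:red}}

\begin{proof}
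A node $u$ reached with probability $p(u)$ has $\hat p\le p(u)\le(1+\gamma)^n\hat p\le(1+\eps/4)\hat p$. Since $p(u)\ge2^{-\mathrm{poly}(|M|)}$, only $\mathrm{poly}(|M|)/\eps$ floats are needed. Lemma~\ref{lem:count} now gives the size bound.

\paragraph{Flags.}
Suppose either player follows the advice rule along a branch. Let $X_i$ be four times the sum fed to coordinate $i$. It never exceeds the true cumulative cost. We show by induction that the stream is admissible and that, while a (P) constraint $i$ is unflagged, $X_i$ equals its cumulative cost and is at most $1+\eps$.

A round adds at most $2$ to an unflagged $X_i$ and nothing to a flagged one. So $X_i\le4$, the stream stays admissible, and four times the reading is within $\eps/2$ of $X_i$. If $i$ becomes flagged at $v$, then $X_i>t_i(v)$. If it stays unflagged, then $X_i\le t_i(v)+\eps<2$, so the input was not truncated. This completes the induction and shows that
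\[
\text{the path $\eps$-violates $i$}\implies\text{$i$ is flagged}\implies\text{the path $0$-violates $i$}.
\]

\paragraph{Affordability.}
Let the agent follow $\pi^*$ and the advice rule. Since $\pi^*$ is feasible, the second implication shows that $k_i=0$ whenever $b_i=0$, so the agent is never stuck. Its forecast has $R=T^*$. For $b_i>0$ and type (E), it has $\bar\kappa_i(u)=p(u)c_i(u)/b_i$. For $b_i>0$ and type (P), it has $\bar\kappa_i(u)=p(u)/b_i$ at terminal nodes whose path $0$-violates $i$. All other entries are zero. Feasibility bounds each coordinate sum by $1$.

\paragraph{Guarantee.}
Let the auditor follow the advice rule. If $b_i>0$, the excess bound gives
\[
\textstyle\sum_up(u)k_i(u)\le(1+\eps/4)(1+\eps/2)b_i\le(1+\eps)b_i .
\]
If $b_i=0$, the sum is zero because every round is legal. For type (E) this sum is the expected cost. For type (P) it bounds the probability of $\eps$-violation, by the first implication.
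\end{proof}

\section{Proofs for Section~\ref{sec:comp}}

\subsection{Proof of Lemma~\ref{lem:small}}

\begin{proof}
The size bound follows by counting floats. By~\eqref{eq:purse} and induction from the leaves, the charge of a region at and below a node $u$ of height $k$ is at most $(1+\gamma)^{k+1}z(u)$. Since $(1+\gamma)^n\le1+\eta$ and allowances are at most $1$, the excess is at most $\eta$.

Given a forecast, replace its entries below $2^{-N}$ by zero. It remains valid, because the corresponding charges must be zero. Let $\Sigma(u)$ be its sum at and below $u$. The agent gives each non-opening node the purse $\Sigma(u)$, rounded up to floats. The left side of~\eqref{eq:purse} is then at most $(1+\gamma)\Sigma(u)\le(1+\gamma)z(u)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:value}}

\begin{proof}
The matrix $L$ is determined by a test and a set of coordinates. Thus every new component takes $\eta^{-O(d)}$ values.

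The agent plays its old strategy in $G$. At an opening node of $G$, with allowance $b$ and forecast $(R,\bar\kappa)$, it cuts $R$ as follows. Let $\lambda=d\theta/(4w)$. Working upward from the leaves, define the \emph{load} of $u$ as $\norm{\bar\kappa(u)}_1$ plus the loads of its unmarked children in $R$. Mark $u$ if its load is at least $\lambda$ or if it is the root. The marked nodes are the roots of the pieces. Their loads sum to at most $d$, so there are at most $4w/\theta+1\le5w/\theta$ pieces.

For a piece, let $\bar x$ be the sum of the forecast over its non-root nodes. The root has at most two children, so $\norm{\bar x}_1\le2\lambda$. The agent will declare $y=\up{\bar x}{\gamma}$. Both $\theta$ and $1$ are multiples of $\gamma$. Hence $y\le1$, and at most $2\lambda/\theta=d/(2w)$ coordinates are large.

For a piece with root $u$, the agent reserves $\up{\bar\kappa(u)}{\gamma}+y+\gamma$, which covers its payment. The reserves total at most
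\[
b+3\gamma\cdot5w/\theta=b+15w\eta^2\le b+\eta/4 .
\]
So the agent can give each child in $R$ the reserves of the pieces rooted at or below it, and give the other children zero. It sets the opening bit at marked children and at children outside $R$. The latter are exactly the children that are opening in $G$. All these moves are legal.

Once the round at the root of a piece is played, $L$ is fixed on that piece. The new forecast is the piece itself, with $0$ at its root and $L\bar\kappa$ elsewhere. Since $L\ge0$, it dominates the new charges, and its sum is $L\bar x\le Ly$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cost}}

\begin{proof}
Fix a block and restrict all vectors to it. Let $x_k^\circ$ and $y_k^\circ$ be $x_k$ and $y_k$ with the large coordinates set to zero, so that $e_k=x^\circ_k-y^\circ_k$. Put $s_k=\norm{y_k^\circ}_1+w\eta'$. The excess bound for the two rows of this block gives
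\[
\norm{x^\circ_k}_1\le s_k,\qquad\ip{\xi_k}{e_k}\le w\eta' .
\]
We have $s_k\le2w\theta$ and $\norm{e_k}_1\le2s_k$. The declarations are paid from a purse of at most $2$, and $K\eta'\le2\theta$. Hence $\sum_ks_k\le3w$.

We show by induction that $\norm{E_k^+}_2\le\eta/4$. If this holds for $k-1$, then $\norm{\xi_k-E_{k-1}^+}_\infty\le\theta$, so $\ip{E_{k-1}^+}{e_k}\le w\eta'+2\theta s_k$. Since $E_k^+\le(E_{k-1}^++e_k)^+$,
\[
\norm{E_k^+}_2^2\le\norm{E_{k-1}^++e_k}_2^2\le\norm{E_{k-1}^+}_2^2+2w\eta'+4\theta s_k+8w\theta s_k .
\]
Summing these increments gives
\[
\norm{E_k^+}_2^2\le4w\theta+12w\theta+24w^2\theta\le40w^2\eta^3\le\eta^2/16 .
\]

Now return to full vectors. In a large coordinate of piece $k$, the excess bound gives $x_{k,i}\le y_{k,i}+\eta'$ directly. Therefore $\sum_k(x_k-y_k)\le\eta/4+K\eta'\le\eta/2$. The payment for piece $k$ covers $y_k$ and the $G$-charge of its root. The payments total at most $\up{b}{\gamma}+\eta/4\le b+\eta/2$, where $b$ is the allowance of the region. So the total charge is at most $b+\eta$.
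\end{proof}

\section{Proofs for Section~\ref{sec:bi}}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:add}}

\begin{proof}
By Proposition~\ref{prop:model} and Appendix~\ref{app:ext}, it suffices to show that Algorithm~1 computes an $\eps$-solution over deterministic policies.

\paragraph{Size.}
Let $a_j=d_j\log(1/\eta_j)$. If $d_j>w$, then $d_{j+1}\le4.5\,d_j/w$, so $a_{j+1}\le a_j/2$. If $2<d_j\le w$, then $d_{j+1}=2$, $a_{j+1}\le8a_j$, and the loop ends. Hence
\begin{equation}\label{eq:sum}
\sum_{j\le J}d_j\log(1/\eta_j)\le10a_0=O(m\log(1/\eps)).
\end{equation}
Positive charges in $G_0$ are at least $2^{-\mathrm{poly}(|M|)}$, and positive entries of a level-$j$ matrix are at least $\eta_j^3/w$. So Step~3 can use $N=\mathrm{poly}(|M|)+O(m\log(1/\eps))$. By~\eqref{eq:sum} and Lemmas~\ref{lem:red}, \ref{lem:small}, and~\ref{lem:value}, the final game has size $(1/\eps)^{O(m)}|M|^{O(1)}$.

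Let $D$ be the product of all denominators in the process graph. A path uses each probability and reward at most once, so every finite game value is a multiple of $1/D$. The game can therefore be solved exactly within the time bound.

\paragraph{Value.}
Suppose the instance is feasible. The strategy from Lemma~\ref{lem:red} also affords the scalar ledger of Step~1, with forecast $\norm{\bar\kappa}_1/m$. It thus extends to $G_0$ with its forecasts intact. Lemma~\ref{lem:value} carries affordability to $G_J$, and Lemma~\ref{lem:small} extends the strategy to the final game. The value of that game is therefore at least $V^*$, so infeasibility reports are correct. If the algorithm continues past Step~3, then for every table the agent is never stuck and the play has value at least $V^*$.

\paragraph{Cost.}
Assume for now that all estimates are accurate. We claim that $\Settle(j,u)$ writes table entries only at proper descendants of $u$, and that on return the $G_j$-region of $u$ has excess at most $\eta_j$. We use downward induction on $j$. For $j=J$ this is Lemma~\ref{lem:small}.

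Let $j<J$. The round at a node, and the positions of its children, depend only on the entries at that node and its ancestors. After each iteration, the pieces processed so far form a subtree rooted at $u$, and the queued nodes are children lying just outside it. The next iteration writes only at and below one queued node. It therefore changes neither the processed pieces nor the positions of the other queued nodes.

It follows that the processed pieces are distinct pieces of one region in the current play, so there are at most $2\eta_j^{-5}$ iterations. When the queue is empty, they partition the $G_j$-region of $u$. By induction each has excess at most $\eta_{j+1}$. List them in processing order. The first has test $0=E_0$. For the others, $\hat E$ has error at most $2\eta_j^{-5}\cdot\eta_j^8/4=\eta_j^3/2$, and rounding adds at most $\eta_j^3/2$. Lemma~\ref{lem:cost} now proves the claim.

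For $j=0$ the excess is at most $\eta_0\le\eps/2$, so Lemma~\ref{lem:red} shows that the output is an $\eps$-solution. Constraints with $b_i=0$ rely only on legality and on the advice rule, so they hold even if an estimate fails.

\paragraph{Finding the Pieces.}
The bound on the number of iterations does not use the accuracy of the estimates. By~\eqref{eq:sum}, all calls together make $(1/\eps)^{O(m)}$ iterations. Consider the purse added when compressing $G_j$. A node to be enqueued must pay at least $\eta_j^5$ from it. So that node, and every node strictly between it and $u'$, has a purse with positive first coordinate. At each depth of the $G_j$-region below $u'$ the purses sum to at most $2$, so at most $2\eta_j^{-5}$ nodes have this property. A search that stops at all other nodes finds the nodes to enqueue after $O(n\eta_j^{-5})$ visits.

\paragraph{Estimation.}
Let $\kappa$ be the charge in $G_0$, and let $z$ and $\gamma\le1/(2n)$ belong to the scalar purse of Step~1. Run a random walk down the current play from the root, where $z=1$. At $u$, output $u$ with probability $\norm{\kappa(u)}_1/(m(1+\gamma)z(u))$. Move to a child $u'$ with probability $z(u')/((1+\gamma)z(u))$. Otherwise abort. By~\eqref{eq:purse} this is well defined, and $u$ is output with probability
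\[
q(u)=\frac{\norm{\kappa(u)}_1}{m(1+\gamma)^{\mathrm{depth}(u)+1}}\ge\frac{\norm{\kappa(u)}_1}{2m}.
\]
Every matrix $L$ is non-negative with row sums at most $1$, so every coordinate of a $G_j$-charge at $u$ is at most $\norm{\kappa(u)}_1$. Each coordinate of the vector $x_k$ of a piece is therefore a sum $\sum_u\psi(u)$ with $0\le\psi(u)\le\norm{\kappa(u)}_1$. We can compute $\psi(u)$ by replaying the path to $u$. The estimator $\psi(u)/q(u)$, taken to be $0$ on abort, is unbiased and lies in $[0,2m]$.

By~\eqref{eq:sum}, the number of estimates and the inverse of their required accuracy are both $(1/\eps)^{O(m)}$. Use fresh samples for each estimate. By Hoeffding's inequality and a union bound, $(1/\eps)^{O(m)}|M|^{O(1)}$ samples make them all accurate except with probability $2^{-|M|-1}$. Simulating the rational coin flips by truncated rejection sampling adds at most the same failure probability.

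\paragraph{Deterministic Cases.}
If all constraints are almost-sure, all charges vanish and nothing needs sampling. If all have type (E), omit the counter. In the general case we may use the plain counter, which has $(H/\eps)^{O(m)}$ states. In these last two cases there are no hints. Hence both players are positional on every subtree that contains no table entry. The charge of a piece within such a subtree is computed exactly by backward induction over positions. The remaining nodes, which are the table entries and their ancestors, are summed explicitly.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lin}}

\begin{proof}
Let $\mathbb{D}=\R$. For $x\ge0\ge y$, the Lipschitz property gives $f(x,y)\le f(0,y)+x$ and $f(x,y)\ge f(x,0)+y$. So $f(x,y)=x+y$, and likewise $f(y,x)=x+y$. If $x$ and $y$ have the same sign, then so does $f(x,y)$. Hence
\[
f(x,y)-y=f(f(x,y),-y)=f(x,f(y,-y))=x .
\]

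Let $\mathbb{D}=[0,\infty)$. For $e\ge0$, put $a_0=0$ and $a_{k+1}=f(a_k,e)$. Then $a_{j+k}=f(a_j,a_k)$. Moreover,
\[
0\le a_{k+1}-a_k=f(a_k,e)-f(a_{k-1},e)\le a_k-a_{k-1},
\]
so $a_k\le\max(1,k/Q)\,a_Q$. As a function of $e$, the number $a_Q$ is non-decreasing, $Q$-Lipschitz, zero at $0$, and at least $e$. Let $e$ be the least multiple of $\ell/(2Q)$ with $a_Q>z$. Then $a_Q\le z+\ell/2\le5R$.

Define $\omega(u)$ as the largest $k\le2Q$ with $a_k\le u$, and put $W=\sum_s\omega(u_s)$. If $W\ge Q$, then $f(u_1,\dots,u_S)\ge a_W>z$. This gives the first implication. If $W\le(1+\eta)Q$, then no weight equals $2Q$, so $u_s<a_{\omega(u_s)+1}$ for all $s$. Since $S\le\eta Q$,
\[
f(u_1,\dots,u_S)\le a_{W+S}\le(1+2\eta)a_Q\le z+\ell/2+10\eta R=z+\ell .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sr}}

\begin{proof}
Let $R=H\lceil\cmax\rceil$, and let $\ell$ be the largest power of two with $\ell\le\eps/(2H+1)$. Each $F_{h,s,a}$ is $1$-Lipschitz and vanishes at $0$, so all policy costs lie in $[-R,R]$. Budgets range over the grid with coordinates in $\ell\Z\cap\mathbb{D}\cap[-R,R]$.

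Set $U_{H+1}(s,b)=0$ if $b\ge0$, and $-\infty$ otherwise. For $(h,s,b,a)$, call a tuple $(b_{s'})_{s'}$ of grid vectors \emph{$x$-feasible} if
\[
c_h(s,a)+F_{h,s,a}\big((b_{s'})_{s'}\big)\le b+x .
\]
Its \emph{score} is $\sum_{s'}P_h(s'\mid s,a)U_{h+1}(s',b_{s'})$, where terms of probability zero are omitted. The update below returns a $2\ell$-feasible tuple whose score is at least that of every $\ell$-feasible tuple. It may return score $-\infty$ instead if no $\ell$-feasible tuple has finite score. Let $U_h(s,b)$ be the maximum over $a$ of $r_h(s,a)$ plus the returned score.

\paragraph{Bellman Update.}
In one coordinate, $\ell$-feasibility says that the terms $g(P_h(s'\mid s,a))b_{s'}$ combine to at most $z=b+\ell-c_h(s,a)\le3R$. We express this by non-negative weights and a capacity.
\begin{itemize}
\item If $\mathbb{D}=[0,\infty)$, no tuple qualifies when $z<0$. Otherwise use Lemma~\ref{lem:lin}.
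\item For addition on $\R$, the Lipschitz condition gives $\sigma=\sum_{s'}g(P_h(s'\mid s,a))\le1$. Replace $b_{s'}$ by $b_{s'}+R$ and $z$ by $z+R\sigma\le4R$, and use the first case.
\item For a maximum, give weight $1$ to terms above $z$ and weight $0$ to the others, with capacity $0$. If $0$ is included in the maximum, also require $z\ge0$.
\end{itemize}
Choosing a tuple is now a one-state CMDP with horizon $S$ and $m$ almost-sure constraints. The actions at step $s'$ are the grid vectors with a finite contribution to the score, and that contribution is the reward. If some step has no action, the score is $-\infty$. Otherwise Theorem~\ref{thm:main}, with relative error $\ell/(20R)$, performs the update deterministically in time $(R/\ell)^{O(m)}|M|^{O(1)}$. There are at most $HSA(2R/\ell+1)^m$ updates, and $R/\ell=O(H^2\cmax/\eps)$. This gives the running time.

\paragraph{Correctness.}
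This part follows~\cite{M25}. Take a policy $\pi$, a history $\tau$ ending in $s$, and a grid vector $b\ge C_h^\pi(\tau)$. For $a=\pi_h(\tau)$, the tuple $b_{s'}=\up{C^\pi_{h+1}(\tau,a,s')}{\ell}$ is $\ell$-feasible. By backward induction, $U_h(s,b)$ is at least the value of $\pi$ from $\tau$.

Conversely, suppose $U_h(s,b)$ is finite. Following the stored actions and tuples achieves this value. By monotonicity, the Lipschitz condition, and $g(0)=0$, backward induction bounds the cost by $b+2\ell(H-h+1)$.

If some $B_i$ lies below the grid, the instance is infeasible. Otherwise start from $b=\min(\up{B}{\ell},R)$, and report infeasibility if $U_1(s_0,b)=-\infty$. In the remaining case the value is at least $V^*$ and the cost is at most $B+(2H+1)\ell\le B+\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hard}}

\begin{proof}
In each construction, every policy that meets the relaxed constraints also meets the original ones. Computing a solution therefore decides feasibility.

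\paragraph{Part 1.}
Push negations to the leaves. Fix any $1\le k\le N$ and split the variables into $\lceil N/k\rceil$ groups of size at most $k$. A group of size $k'$ gets two coordinates, each with budget $2^{k'}-1$. Setting its $j$th variable, for $0\le j<k'$, costs $2^j$ in the first coordinate if the value is true and in the second if it is false.

The process sets the variables in quantifier order. The agent sets the existential ones and a fair coin sets the universal ones. It then walks from the top of the formula to a leaf, with the agent choosing at $\vee$ and a coin at $\wedge$. Finally the agent restates all $N$ values, with the two coordinates of each group exchanged. It is forced to give the leaf's variable the value that makes the leaf true.

If a group's original and restated values encode the integers $X$ and $Y$, its two totals are $2^{k'}-1\pm(X-Y)$. So all budgets hold exactly when the restatement is truthful, and this is possible exactly when the leaf is true. Thus the instance is almost surely feasible if and only if the quantified formula is true. Costs are integers, so $\eps=2^{-k}$ gives no slack. Also $m\log_2(1/\eps)=2k\lceil N/k\rceil\le4N$.

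A CNF formula has at most as many variables as bits, so $T(x)=2^{x^{1-\alpha}}$ contradicts SH. For the last claim, take $k=1$ and pad the instance to length at least $2^{(2N)^{1/(1+\alpha)}}$. Polynomial time would again contradict SH.

\paragraph{Part 2.}
We reduce from $k$-Clique in a simple graph on $\{1,\dots,\nu\}$. The agent picks vertices $v_1,\dots,v_k$ and then, for each $i<j$, an ordered pair $(a_{ij},a'_{ij})$ of adjacent vertices. A clique exists if and only if it can achieve $v_i=a_{ij}$ and $v_j=a'_{ij}$ for all $i<j$. For each such equation $x=y$, introduce the tallies $x+(\nu-y)$ and $(\nu-x)+y$. The equation holds if and only if both are at most $\nu$, and also if and only if both are at least $\nu$. There are $m=O(k^2)$ tallies.

After each choice, a chain of states adds its contributions one unit per step. The chains are padded to a common length. Unit costs and almost-sure budgets $\nu$ give the additive claim.

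For the relative claim, replace a unit step of tally $i$ by a free step to two copies of the next state, with probabilities $1/(i+2)$ and $(i+1)/(i+2)$. Let $f=\max$. Let $g_i$ be $1/2$ at these two probabilities, $0$ at $0$, and $1$ elsewhere. Add a last step of cost $1$ in every coordinate. Criterion $i$ is then the maximum over trajectories of $2^{-(\text{tally }i)}$. With budgets $2^{-\nu}$, even a factor $3/2$ of slack forces every tally to be at least $\nu$.

\paragraph{Part 3.}
Take a CNF formula with $N$ variables. The process moves to a uniformly random variable, the agent chooses its value, and the state records both. Deterministic policies are thus assignments. Each clause then gets two steps. The first costs $1/N-1$ if the recorded value satisfies the clause and $1/N$ otherwise. The second refunds this cost. If $k$ variables satisfy the clause, the expected cumulative cost after the first step is $(1-k)/N$. At all other times it is zero. Take $B=0$ and $\eps=1/(2N)$.
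\end{proof}

\section{Extensions}\label{app:ext}

\paragraph{Stochastic Policies.}
We reduce this case to deterministic policies on a slightly larger process graph. Sampling an action for every history in advance shows that a stochastic policy has the same trajectory law as a mixture of deterministic policies. Conversely, conditioning on the history turns a mixture into a stochastic policy. So $V^*$ is the value of a linear program in the mixture weights with $m+1$ rows.

If the program is feasible, a basic optimal solution mixes policies $\pi_1,\dots,\pi_k$ with $k\le m+1$ and positive weights $\lambda_j$. Order them by decreasing value. The coefficients of the program are multiples of $1/D$, where $D$ is the product of all denominators, and have polynomial bit length. Cramer's rule gives $\lambda_j\ge2^{-N}$ for a computable $N=\mathrm{poly}(|M|)$.

Let $\gamma$ be the largest power of two with $\gamma\le\eps/3$. Prepend vertices $u_1,\dots,u_{m+1}$ with no rewards, no costs, and thresholds $1$. At $u_j$ the agent chooses a $\gamma$-float $p\in[2^{-N},1]$. It moves to the old root with probability $p$, and otherwise to $u_{j+1}$. At $u_{m+1}$ only $p=1$ is available. Multiply all limits $b_i$ by $1+\gamma$.

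Consider the deterministic policy that chooses $\lambda_j/(\lambda_j+\dots+\lambda_k)$, rounded up, at $u_j$, and follows $\pi_j$ if it enters the old root from $u_j$. Its weights satisfy $\hat\lambda_j\le(1+\gamma)\lambda_j$, so it is feasible for the new limits. They also satisfy $\sum_{i\ge j}\hat\lambda_i\le\sum_{i\ge j}\lambda_i$ for every $j$, so its value is at least $V^*$. A deterministic $\gamma$-solution of the new graph is thus a mixture of at most $m+1$ policies of the old graph, with value at least $V^*$. Since $(1+\gamma)^2\le1+\eps$, it is an $\eps$-solution. The new graph has size $\mathrm{poly}(|M|,1/\eps)$, so the running time is unchanged.

\end{document}
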